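# Left-orderable Dehn surgeries on both sides of the degeneracy slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi$ be a pseudo-Anosov flow on a closed oriented 3-manifold $Y$. We reorder the sectors at all singular orbits of $\Phi$ and compute the integral Euler class of the resulting circular order. This gives a homological criterion for $\pi_1(Y)$ to be left-orderable. For a hyperbolic fibered knot of genus $g$ with degeneracy slope $d>0$, each interior singular orbit of the monodromy produces further left-orderable surgeries. If $d\le 2g-2$ and every interior singularity is fixed and 3-pronged, we obtain every slope $r$ with $|r-d|>1/\lfloor (2g-2)/d\rfloor$, except possibly those with $1/(r-d)\in\mathbb Z$. The same construction gives a criterion for the peripheral subgroup to be relatively convex.

## 1. Introduction

All 3-manifolds below are connected and oriented.

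The L-space conjecture [BGW, J] asserts that three properties of a closed irreducible 3-manifold are equivalent: being a non-L-space, having left-orderable fundamental group, and admitting a co-orientable taut foliation. A surgery slope is called *LO* if the surgered manifold has the second property.

Let $K\subset S^3$ be a hyperbolic fibered knot with degeneracy slope $d>0$. Roberts [Ro] constructs taut foliations for the slopes $r<1$. For co-orientation-reversing monodromy, Zhao [Z1] reaches $r<d/2$, and studies left-orderability of such fillings in [Z2]. Nie [N] treats positive braid closures. If $K$ is not an L-space knot, the conjecture predicts that every nontrivial irreducible surgery is LO, including those with $r>d$.

**Scope.** This paper falls short of that prediction. It produces orders rather than foliations, its hypotheses are arithmetic, and it leaves an interval around $d$ open. I have not verified the hypotheses of Corollary 1.3 or Theorem 1.4 for a named knot.

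The idea of changing the cyclic order of branches at singular leaves is due to Boyer, Gordon and Hu [BGH], who apply it to link groups and cyclic branched covers. The circle actions being modified go back to Calegari–Dunfield [CD] and Fenley [Fe]. For Euler classes of Dehn fillings, see Hu [H]. What is added here is the simultaneous use of the filling core and the interior singular orbits, together with the resulting ranges of slopes.

### 1.1. The main result

Let $\gamma$ be a singular orbit with $k\ge3$ stable prongs. Number the sectors between the prongs counterclockwise by $\mathbb Z/k$. The first return map rotates them.

Given another cyclic order $\sigma$ on the sectors, place them on a circle in that order and travel counterclockwise from $0$ to $1$, from $1$ to $2$, and so on back to $0$. The number of full turns is the *winding number* of $\sigma$. Let $W(\gamma)$ be the set of winding numbers of cyclic orders invariant under the first return map. We will use three observations.

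- $W(\gamma)$ contains each $j$ with $0<j<k$ and $\gcd(j,k)=1$: put sector $i$ at $ij/k\in\mathbb R/\mathbb Z$.
- If the return map fixes the prongs, then $W(\gamma)=\{1,\dots,k-1\}$: choose a cyclic sequence of $k$ distinct points of $[0,1)$ with exactly $j$ descents.
- Reversing an order replaces $j$ by $k-j$.

Orient orbits by the flow. Orient the normal plane bundle $\nu$ so that $\nu$, followed by the flow direction, gives the orientation of $Y$.

**Theorem 1.1.** *Let $\Phi$ be a pseudo-Anosov flow on a closed 3-manifold $Y$, with at least one singular orbit. Suppose that there are $j_\gamma\in W(\gamma)$ such that*
$$\mathrm{PD}\,e(\nu)+\sum_{\gamma\ \mathrm{singular}}(j_\gamma-1)[\gamma]=0\quad\text{in }H_1(Y;\mathbb Z).$$
*Then $\pi_1(Y)$ is left-orderable.*

### 1.2. Applications to Dehn surgeries on knots

Let $K\subset S^3$ be a hyperbolic fibered knot of genus $g$, with exterior $M$, fiber $\Sigma$ and monodromy $\varphi$. Assume that its degeneracy locus is $(d;1)$ with $d>0$, and that $\varphi$ has an interior singularity.

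Let $\gamma_1,\dots,\gamma_s$ be the interior singular orbits of the suspension flow, with periods $m_i$ and prong numbers $k_i$. Define
$$E(K)=\Big\{\,2g-1-\sum_i (j_i-1)m_i \;:\; j_i\in W(\gamma_i)\Big\}.$$
The Euler–Poincaré formula gives $\sum_i(k_i-2)m_i=4g-2-d$. Hence $E(K)$ lies in $[d-2g+1,\,2g-1]$ and is invariant under $e\mapsto d-e$.

**Theorem 1.2.** *Let $r=p/q$ be in lowest terms, with $q>0$ and $k=|p-dq|\ge2$. Suppose that $e\in E(K)$ and $n\in\mathbb Z$ satisfy*
$$0<n+\frac{nd-e}{r-d}<1,\qquad \gcd(nd-e,k)=1.$$
*Then $r$ is an LO slope.*

**Corollary 1.3.**

(a) *If $d+1\in E(K)$, every rational $r>d+1$ is LO. If $d-1\in E(K)$, every rational $r<d-1$ is LO.*

(b) *Suppose that each interior singularity is fixed by $\varphi$, and is either 3-pronged or has all its prongs fixed. Suppose also that $N=\lfloor(2g-2)/d\rfloor\ge1$. Then every rational $r$ with $|r-d|>1/N$ and $1/(r-d)\notin\mathbb Z$ is LO.*

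A subgroup $P\le G$ is *relatively convex* if $G/P$ has a $G$-invariant linear order.

**Theorem 1.4.** *If $0\in E(K)$, then $\pi_1(\partial M)$ is relatively convex in $\pi_1(M)$. In particular, this holds when $d\le2g-1$ and the interior singularities are as in Corollary 1.3 (b).*

In this case $\pi_1(M)$ has a left order that is not boundary-cofinal. By Boyer and Clay [BC], the existence of such an order implies that every slope on $\partial M$ is weakly order-detected.

### 1.3. Organization

Section 2 collects background. In Section 3 we construct the new circular orders, compute their Euler classes and prove Theorem 1.1. Section 4 treats knots.

## 2. Preliminaries

### 2.1. Circular orders

A *circular order* on a set $\Omega$ is an alternating function $c:\Omega^3\to\{0,\pm1\}$ that is nonzero exactly on distinct triples and satisfies
$$c(y,z,w)-c(x,z,w)+c(x,y,w)-c(x,y,z)=0.\tag{1}$$
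It determines a linearly ordered $\mathbb Z$-cover $\widehat\Omega$. If $G$ preserves $c$, the lifts of its elements to $\widehat\Omega$ form a central extension of $G$ by $\mathbb Z$. The class of this extension is the Euler class $e(c)$. If it vanishes, the action lifts to $\widehat\Omega$.

Suppose that $G=\pi_1(Y)$, with $Y$ aspherical and triangulated with ordered vertices. Label the vertices of $\widetilde Y$ equivariantly by points $\xi(v)\in\Omega$, with distinct labels on adjacent vertices. Then $e(c)$ is represented by
$$f_c[v_0,v_1,v_2]=\tfrac12\big(1-c(\xi(v_0),\xi(v_1),\xi(v_2))\big).\tag{2}$$
Indeed, take the section that moves counterclockwise along each ordered edge. Formula (2) is its winding around the triangle. This also fixes our sign convention.

**Lemma 2.1.** *Let $\sigma$ be a cyclic order on $\mathbb Z/k$ with winding number $j$. Let $D$ be a finite oriented simplicial 2-chain with vertices labeled in $\mathbb Z/k$. Suppose that labels along $\partial D$ change by $0$ or $\pm1$, and that they run algebraically once around $0,1,\dots,k-1$. Then $\sigma(D)=k-2j$.*

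*Proof.* Realize $\sigma$ on a circle of length one. For $x\ne y$, let $a(x,y)$ be the counterclockwise distance and put $b(x,y)=1-2a(x,y)$. Put $b(x,x)=0$. Then $b$ is antisymmetric and $\sigma(x,y,z)=b(x,y)+b(y,z)+b(z,x)$. Therefore
$$\sigma(D)=\sum_{i\in\mathbb Z/k} b(i,i+1)=k-2j.\qquad\square$$

### 2.2. Pseudo-Anosov flows

Let $\Phi$ be as in Theorem 1.1 and put $G=\pi_1(Y)$. We use the following standard facts.

(P1) The orbit space $\mathcal O$ of the lifted flow is a plane, and $Y$ is irreducible and aspherical [FM, GO]. A regular stable leaf of $\mathcal O$ is a properly embedded line. A singular leaf consists of $k$ proper rays issuing from one point, and its stabilizer is generated by the corresponding closed orbit. No stable leaf meets a foliated rectangle in more than one segment.

(P2) The action on $\mathcal O$ extends to a closed disk compactification. Ends of leaves converge to boundary points, and this assignment is weakly monotone in the circular order [Fe].

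(P3) Fill the suspension flow of a pseudo-Anosov map along a slope meeting the degeneracy locus $k\ge2$ times. The result carries a pseudo-Anosov flow, in which the core is an orbit with $k$ prongs [Fr].

Let $\Omega$ be the set of ends of regular stable leaves of $\mathcal O$, with the circular order $c$ given by the plane. Then
$$e(c)=e(\nu).\tag{3}$$
To see this, consider the flat plane bundle $\widetilde Y\times_G\mathcal O$. It has a section sending a point to its own orbit, and its fibers near this section are local transversals to $\Phi$. So its Euler class is $e(\nu)$. By (P2), this is the Euler class of the action on the boundary circle. The monotone equivariant map from $\Omega$ to that circle identifies the two central extensions.

## 3. Proof of the main theorem

### 3.1. Reordering the sectors

We first work with any circularly ordered set $(\Omega,c)$. A *star* is a partition of $\Omega$ into finitely many intervals, at least three, called its *sectors*. A family of stars is *unlinked* if any two distinct members $V,V'$ have sectors $S,S'$ with $S\cup S'=\Omega$. A star *separates* a triple if the three points lie in distinct sectors.

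In an unlinked family, at most one star separates a given triple. For if $V$ separates it, two of its points lie outside $S$, and so both lie in $S'$.

Choose a cyclic order $\sigma_V$ on the sectors of each star. Define
$$c'(x,y,z)=\begin{cases}\sigma_V(x,y,z)&\text{if }V\text{ separates }x,y,z,\\ c(x,y,z)&\text{if no star separates them.}\end{cases}$$
Here $\sigma_V$ is evaluated on the sectors containing the points.

**Lemma 3.1.** *The function $c'$ is a circular order.*

*Proof.* It suffices to check (1) on four distinct points. If no star separates three of them, then $c'=c$ on these points. If one star puts all four in distinct sectors, then (1) follows from the same identity for $\sigma_V$.

Otherwise, after renaming, some star $V$ has $z,w$ in one sector $T$, and $x,y$ in two other distinct sectors. Then $c'(x,y,z)=c'(x,y,w)$. It remains to show that
$$c'(x,z,w)=c'(y,z,w).\tag{4}$$

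Suppose that a star $V'$ separates one of these two triples. Then $V'\neq V$. Take sectors $S$ of $V$ and $S'$ of $V'$ that cover $\Omega$. If $S\ne T$, then $z,w\in S'$, a contradiction. Thus $S=T$ and $x,y\in S'$. So $V'$ separates both triples and gives them the same value.

If no star separates either triple, (4) is an identity for $c$. It holds because $T$ is an interval containing $z,w$ and neither of $x,y$. $\square$

Now take $\Omega$ as in Subsection 2.2. Each singular stable leaf defines a star. These stars are unlinked, since distinct leaves are disjoint and connected.

For each singular orbit $\gamma$, choose a return-invariant cyclic order with winding number $j_\gamma$. By (P1), these choices extend equivariantly to all singular leaves. Lemma 3.1 then gives a $G$-invariant circular order $c'$.

### 3.2. The Euler class

**Proposition 3.2.** $\ \mathrm{PD}\,e(c')=\mathrm{PD}\,e(\nu)+\sum_\gamma(j_\gamma-1)[\gamma]$.

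*Proof.* Choose disjoint small solid torus neighborhoods $N_\gamma$ of the singular orbits. Cover $Y$ by finitely many flow boxes. A regular box projects to a foliated rectangle in $\mathcal O$. A singular box lies in the interior of some $N_\gamma$ and projects to a standard $k$-pronged neighborhood.

Take a triangulation in which each $N_\gamma$ is a subcomplex and each simplex lies in a box. By general position, lifted vertices lie on regular leaves, and adjacent vertices lie on distinct leaves. Label each lifted vertex, equivariantly, by an end of its leaf. By (2), the class $e(c')-e(c)$ is represented by
$$h=f_{c'}-f_c=\tfrac12(c-c').$$

By (P1), a singular leaf meets a rectangle in at most one segment. So a rectangle meets at most two sectors of any singular leaf, and if it meets two, they are adjacent. Similarly, a singular box meets at most two sectors of any singular leaf other than its central one. Such a leaf enters only one sector of the box, and meets it in at most one segment.

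It follows that $h$ vanishes on every triangle lying in a regular box. Thus $h$ is a sum of cocycles of the pairs $(N_\gamma,\partial N_\gamma)$. The class of each is determined by its value on a meridian disk.

Let $D$ be a simplicial chain representing a positively oriented meridian disk of $N_\gamma$. Lift it to $\widetilde Y$, and let $V$ be the singular leaf at its center. Write $\sigma_V^0$ for the natural order of the sectors, which has winding number one. On each triangle of $D$,
$$h=\tfrac12(\sigma^0_V-\sigma_V).$$
Indeed, no other leaf separates the three labels, and both sides vanish if $V$ does not.

The edges of $\partial D$ lie in regular boxes, and $\partial D$ encircles the singular point once. Lemma 2.1 therefore gives
$$h(D)=\tfrac12\big((k-2)-(k-2j_\gamma)\big)=j_\gamma-1.$$
Together with (3), this proves the proposition. $\square$

### 3.3. The proof of Theorem 1.1

By hypothesis and Proposition 3.2, $e(c')=0$. So $G$ acts on the linearly ordered set $\widehat\Omega$. This action is nontrivial, since $G$ moves some regular stable leaf. Hence $G$ has a nontrivial left-orderable quotient.

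A compact orientable irreducible 3-manifold whose fundamental group has such a quotient has left-orderable fundamental group [BRW, Theorem 1.1]. This completes the proof. $\square$

## 4. The proofs of Theorem 1.2, Corollary 1.3 and Theorem 1.4

Orient the meridian $\mu$ so that it crosses $\Sigma$ in the direction of the flow. Let $\lambda$ be the longitude. The closed orbits on $\partial M$ represent $\delta=d\mu+\lambda$.

*Proof of Theorem 1.2.* Let $Y=S^3_r(K)$, with the flow given by (P3). Let $\kappa$ be the core, oriented by the flow, and write $p-dq=\varepsilon k$ with $\varepsilon=\pm1$.

In the filling solid torus, $a\mu+b\lambda$ represents $aq-bp$ times a generator, while $\delta$ represents $k[\kappa]$. Therefore $[\mu]=-\varepsilon q[\kappa]$ and $[\lambda]=\varepsilon p[\kappa]$. In $H_1(Y)$ we thus have
$$[\mu]=-\varepsilon q[\kappa],\qquad p[\kappa]=0,\qquad [\gamma_i]=m_i[\mu].$$

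To compute $e(\nu)$, use the section normal to $\partial M$. Over $M$, the bundle $\nu$ is tangent to the fibers. Its relative Euler class takes the value $\chi(\Sigma)=1-2g$ on the generator $[\Sigma]$ of $H_2(M,\partial M)$. On a meridian disk of the filling torus, the section is radial and has index one. Hence
$$\mathrm{PD}\,e(\nu)=(1-2g)[\mu]+[\kappa].$$

Choose winding numbers $j_i\in W(\gamma_i)$ that realize $e\in E(K)$, and put
$$j=nk+\varepsilon q(nd-e).$$
Since $\varepsilon q/k=1/(r-d)$, the first hypothesis says that $0<j<k$. Since $\gcd(q,k)=1$, the second says that $\gcd(j,k)=1$.

If $k\ge3$, then $j\in W(\kappa)$. If $k=2$, then $j=1$, and the regular orbit $\kappa$ needs no modification. In both cases, the class in Theorem 1.1 is
$$-e[\mu]+j[\kappa]=(j+\varepsilon qe)[\kappa]=n\varepsilon p[\kappa]=0.$$
So $\pi_1(Y)$ is left-orderable. $\square$

*Proof of Corollary 1.3.* (a) If $|r-d|>1$, then $k=q|r-d|\ge2$. Apply Theorem 1.2 with $n=1$ and $e=d\pm1$, choosing the sign of $r-d$.

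(b) Here $m_i=1$ and $W(\gamma_i)=\{1,\dots,k_i-1\}$ for every $i$. So $E(K)$ contains every integer in $[d-2g+1,2g-1]$.

Put $y=1/(r-d)=\varepsilon q/k$. Since $y\notin\mathbb Z$, we have $k\ge2$. Since $|y|<N$, the integer $n=\lceil|y|\rceil$ lies in $[1,N]$. Take $e=nd+\varepsilon$. Then $d-1\le e\le 2g-1$, so $e\in E(K)$. Finally,
$$nd-e=-\varepsilon,\qquad n+\frac{nd-e}{r-d}=n-|y|\in(0,1).$$
Theorem 1.2 applies. $\square$

*Proof of Theorem 1.4.* Put $G=\pi_1(M)$ and $P=\pi_1(\partial M)$, and give the interior of $\Sigma$ a finite-area hyperbolic metric. Through lifts of powers of $\varphi$, the group $G$ acts on the circle at infinity of $\widetilde\Sigma$. The set $\Omega$ of parabolic points is identified with $G/P$ and inherits a circular order $c$.

The prongs at a lifted interior singularity converge to distinct non-parabolic points. They define a star on $\Omega$, and these stars are unlinked. Choose winding numbers $j_i$ that realize $0\in E(K)$. Let $c'$ be the resulting $G$-invariant circular order from Lemma 3.1.

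Take an ideal triangulation of $\Sigma$. It has $4g-2$ triangles, each of which has $c=1$. We compute the sum of $c'$ over them.

Fix a star $V$ with $k_i$ sectors. It separates the vertices of a lifted triangle exactly when each of the three complementary arcs contains a prong endpoint. In the dual tree, these triangles are the branch vertices of the subtree spanned by the $k_i$ endpoints. There are therefore finitely many of them.

Choose a finite triangulated ideal polygon containing them all. Each arc between consecutive vertices of this polygon contains at most one prong endpoint. By Lemma 2.1, the total contribution of $V$ to $c'-c$ is $-2(j_i-1)$. There are $m_i$ orbits of these stars under $\pi_1(\Sigma)$, which acts freely on them. Thus
$$\sum_{\Delta\subset\Sigma}c'(\Delta)=4g-2-2\sum_i(j_i-1)m_i=0.\tag{5}$$

Since $H^2(G;\mathbb Z)=0$, the action lifts to the linearly ordered cover $\widehat\Omega$ of $(\Omega,c')$. Let $T$ be its positive deck transformation, and let $\hat x$ lie over the point fixed by $P$. There is a homomorphism $\tau:P\to\mathbb Z$ with $a\hat x=T^{\tau(a)}\hat x$ for all $a\in P$. After changing the lift by a homomorphism $G\to\mathbb Z$, we may assume that $\tau(\mu)=0$.

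For $x,y\in\widehat\Omega$ with distinct projections, put $w(x,y)=2l+1$, where $T^lx<y<T^{l+1}x$. This function is invariant and antisymmetric. Its sum around a triangle is the value of $c'$ on the projected triangle.

Assemble the triangles of $\Sigma$ into a fundamental ideal polygon. Its vertices form a single cycle under the side pairings, with cycle transformation conjugate to $\lambda^{\pm1}$. Lift the vertices successively along this cycle. All side pairings then respect the lifts, except at one endpoint of one side, where the discrepancy is $T^{\pm\tau(\lambda)}$.

Summing $w$ around the polygon, paired sides cancel apart from this discrepancy. So the left side of (5) equals $\pm2\tau(\lambda)$, and $\tau(\lambda)=0$.

It follows that the stabilizer of $\hat x$ is exactly $P$. Its orbit is a copy of $G/P$ with an invariant linear order. The last assertion of the theorem holds because, under its hypotheses, $E(K)$ contains every integer in $[d-2g+1,2g-1]$, including $0$. $\square$
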